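\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{^{-1}}
\newcommand{\fpol}[1]{\FF\langle #1\rangle}
\newcommand{\frat}[1]{\FF(\!\langle #1\rangle\!)}

\title[Noncommutative rational invariants via resolvents]
{Noncommutative rational invariants of finite groups
via a normal basis of resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G\subseteq\GL_d(\FF)$ act on the free skew field in $d$
variables over an infinite field $\FF$. This paper gives a short proof that
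the invariant skew field is finitely generated, and in fact free on
$|G|(d-1)+1$ explicit generators. The generators are coordinates with respect
to the orbit of a single resolvent $(1-x_1)\inv$. The argument recovers
theorems of Klep, Pascoe, Podlogar and Vol\v{c}i\v{c} and of Derksen and
Vol\v{c}i\v{c}. It uses no representation theory, and it also applies when the
characteristic divides $|G|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two basic questions of invariant theory are whether the invariants of a group
have finitely many generators, and which relations these generators satisfy.
For a finite group $G\subseteq\GL_d(\C)$, the field $\C(x_1,\dots,x_d)^G$ is
always finitely generated. Whether it has algebraically independent generators
is Noether's problem, and Saltman \cite{Sal84} showed that the answer can be
negative.

We consider these questions for noncommuting variables $x=(x_1,\dots,x_d)$
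over an infinite field $\FF$ of any characteristic. The
\textbf{noncommutative polynomials} in $x$ form the free algebra $\fpol{x}$.
Its universal skew field of fractions is the \textbf{free skew field}
$\frat{x}$, whose elements are called \textbf{noncommutative rational
functions}. They are represented by expressions such as
\[
(1-x_1)\inv x_2+(x_1x_2-x_2x_1)\inv .
\]
See \cite{Coh95,Coh06} for the general theory, and \cite{KVV12} for an
equivalent construction through evaluations on matrices.

Polynomial invariants are rarely finitely generated in this setting. Wolf
\cite{Wol36} found that finite generation fails already for symmetric
polynomials. Allowing inverses changes the picture. Agler and Young
\cite{AY14} noticed that every symmetric polynomial in two noncommuting
variables $x,y$ is a rational function of
\[
x+y,\qquad (x-y)^2,\qquad (x-y)(x+y)(x-y),
\]
and this observation was extended to abelian groups in \cite{CPTD18}.

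Klep, Pascoe, Podlogar and Vol\v{c}i\v{c} \cite[Theorem 1.1]{KPPV20} proved
that the rational invariants of a finite solvable linear group form a finitely
generated skew field, for $\FF$ algebraically closed of characteristic $0$.
Their proof transforms realizations of rational functions along a series with
abelian quotients. They also showed that this skew field is free on
$|G|(d-1)+1$ generators for abelian groups, for what they call complete
representations, and for regular representations of totally unramified groups
\cite[Theorems 4.1, 5.1 and 1.3]{KPPV20}; see also \cite{Pod23}. They
conjectured freeness for all finite groups. Derksen and Vol\v{c}i\v{c}
\cite{DV25} proved it for linear actions over every field whose characteristic
does not divide $|G|$. They further showed that for nonlinear actions finite
generation persists, while freeness can fail.

\subsection{Main results}

A finite group $G\subseteq\GL_d(\FF)$ acts on $\frat{x}$ by the automorphisms
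$(g\cdot r)(x)=r(g\inv x)$. We write $\frat{x}^G$ for the fixed skew subfield.
Our purpose is to give short proofs of the following two statements.

\begin{theorem}\label{t:fg}
Let $\FF$ be an infinite field and $G\subseteq\GL_d(\FF)$ a finite group. Then
the skew field $\frat{x_1,\dots,x_d}^G$ is generated over $\FF$ by
$|G|(d-1)+1$ elements.
\end{theorem}

\begin{theorem}\label{t:free}
Let $\FF$ be an infinite field and $G\subseteq\GL_d(\FF)$ a finite group. Then
\[
\frat{x_1,\dots,x_d}^G\cong\frat{u_1,\dots,u_{|G|(d-1)+1}}.
\]
\end{theorem}

These contain the results of \cite{KPPV20} quoted above. Theorem \ref{t:free}
is due to \cite{DV25} when the characteristic does not divide $|G|$, and
appears to be new otherwise. Unlike \cite{DV25}, we do not treat finite ground
fields or nonlinear actions.

Both proofs rest on one choice. Take coordinates in which $x_1$ has trivial
stabilizer, and put
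\[
w=(1-x_1)\inv .
\]
An evaluation at one scalar point shows that the orbit of $w$ is a basis of
$\frat{x}$ over the invariants. By symmetry, left multiplication in this basis
is determined by the $d|G|$ coordinates of $(1-x_1)w,\ x_2w,\dots,x_dw$. But
$(1-x_1)w=1$ is invariant, so its $|G|$ coordinates are all equal. This leaves
$|G|(d-1)+1$ invariants, which are our generators. The same equation, read in
a generic matrix model, proves that they are free.

For comparison, the proof of freeness in \cite{DV25} works with a basis of
polynomials. It uses noncommutative versions of the lemmas of Dedekind and
Artin, shows that the action is outer, and invokes the normal basis theorem
for skew fields. A basis with $G$-stable span is then built degree by degree
using complete reducibility, and its span is identified with the regular
representation. Finally the generators are counted, and their fundamental
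relations are shown to be trivial. With the resolvent, Lemma \ref{l:basis}
replaces all the steps that produce the basis, the count is immediate, and the
verification of relations becomes the identity \eqref{e:key}.

Several ideas are borrowed. From \cite[Proposition 3.2 and Theorem 3.3]{DV25}
we take the use of left multiplication to produce generators, together with
the dimension argument that handles inverses. From
\cite[Proposition 4.1]{DV25} we take the method of proving freeness by lifting
left multiplication to generic matrices. The specialization to a permutation
matrix in Lemma \ref{l:basis} is modelled on Artin's proof of the commutative
normal basis theorem \cite{Art44}. What we add is the use of the resolvent
basis in this problem, and the resulting shortcuts.

\subsection{Reader's guide}

Section \ref{s:prelim} states the two universal properties of the free skew
field, which are the only outside results we need. In Section \ref{s:fg} we
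construct the basis and the generators, and prove Theorem \ref{t:fg}. Section
\ref{s:free} proves an explicit form of Theorem \ref{t:free} and ends with
examples. It does not rely on Theorem \ref{t:fg}, so a reader who wants both
theorems at once may skip Subsection \ref{ss:fg}.

\section{Preliminaries on the free skew field}\label{s:prelim}

All rings are unital $\FF$-algebras. Homomorphisms are unital and
$\FF$-linear, and are applied to matrices entrywise. Let $y$ be a finite tuple
of noncommuting variables. By Cohn's theorem, $\frat{y}$ is the universal skew
field of fractions of $\fpol{y}$, and it is obtained from $\fpol{y}$ by
universally inverting the full matrices; see \cite[Section 4.5]{Coh95} or
\cite[Section 7.5, in particular Corollary 7.5.14]{Coh06}. We use these two
assertions in the following form.

\begin{enumerate}
\item[(U1)] \textbf{Specialization.} Every homomorphism $\sigma$ from
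$\fpol{y}$ to a skew field extends to a subalgebra
$R_\sigma\subseteq\frat{y}$ in which every element outside $\ker\sigma$ is
invertible. Consequently, a square matrix $A$ over $R_\sigma$ is invertible
whenever $\sigma(A)$ is.

\item[(U2)] \textbf{Extension.} Let $\rho$ be a homomorphism from $\fpol{y}$
to an algebra. Suppose that $\rho(A)$ is invertible for every square matrix
$A$ over $\fpol{y}$ that is invertible over $\frat{y}$. Then $\rho$ extends
uniquely to $\frat{y}$.
\end{enumerate}

The second sentence of (U1) follows from the first by Gaussian elimination,
with pivots chosen outside $\ker\sigma$.

\section{Finite groups and their invariants}\label{s:fg}

From now on $G\subseteq\GL_d(\FF)$ is a group of order $n$ with identity $e$,
and
\[
M=\frat{x_1,\dots,x_d},\qquad L=M^G .
\]
Columns of length $n$ and $n\times n$ matrices are indexed by $G$. We write
$\delta_g$ for the standard basis columns, $\one=\sum_g\delta_g$ for the
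column of ones, and $P_g$ for the permutation matrix with
$P_g\delta_h=\delta_{gh}$. A column is fixed by every $P_g$ exactly when its
entries are all equal.

\subsection{A normal basis of resolvents}

The linear forms fixed by a given $g\neq e$ make up a proper subspace. Since
$\FF$ is infinite, some nonzero linear form lies in none of these subspaces.
After a linear change of variables we may therefore assume that
\begin{equation}\label{e:stab}
g\cdot x_1\neq x_1\qquad\text{for all } g\neq e .
\end{equation}
Put
\[
a=1-x_1,\qquad w=a\inv,\qquad w_g=g\cdot w=(g\cdot a)\inv .
\]

\begin{lemma}\label{l:basis}
The elements $w_g$, $g\in G$, form a basis of $M$ as a right vector space
over $L$.
\end{lemma}

\begin{proof}
We first show that the matrix $W=(w_{gh})_{g,h\in G}$ is invertible over $M$.
Choose $\xi\in\FF^d$ at which none of the nonzero linear forms $x_1$ and
$x_1-g\cdot x_1$ $(g\neq e)$ vanishes, and scale it so that $\xi_1=1$. Let
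$\sigma\colon\fpol{x}\to\FF$ be evaluation at $\xi$, extended as in (U1). Then
$\sigma(a)=0$, and $\sigma(g\cdot a)\neq0$ for $g\neq e$. Hence for $g\ne e$
we have $w_g\in R_\sigma$ and $\sigma(aw_g)=0$, whereas $aw_e=1$. So $aW$ is a
matrix over $R_\sigma$, and $\sigma(aW)$ is a permutation matrix. By (U1),
$aW$ is invertible, and thus so is $W$.

It follows that for each $r\in M$ the system
\begin{equation}\label{e:system}
\sum_{h\in G}w_{gh}\,\ell_h=g\cdot r\qquad(g\in G)
\end{equation}
has a unique solution $(\ell_h)_h\in M^n$. Applying $k\in G$ to these
equations shows that $(k\cdot\ell_h)_h$ is also a solution, so all $\ell_h$
lie in $L$. The equation for $g=e$ reads $r=\sum_hw_h\ell_h$. Conversely, the
coefficients of any such expansion over $L$ solve \eqref{e:system}, so they
are unique.
\end{proof}

\subsection{The generators}

Let $[r]\in L^n$ be the coordinate column of $r\in M$ in this basis.
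Explicitly, $[r]=W\inv(g\cdot r)_{g\in G}$. Since $g\cdot w_h=w_{gh}$, we have
\begin{equation}\label{e:perm}
[g\cdot r]=P_g[r].
\end{equation}
In particular, all entries of $[aw]=[1]$ are equal. We can thus define
$n(d-1)+1$ invariants $z_0$ and $z_{i,g}$ by
\begin{equation}\label{e:gens}
[aw]=\one z_0,\qquad [x_iw]=(z_{i,g})_{g\in G}\quad(2\le i\le d).
\end{equation}
Note that $z_0=(\sum_gw_g)\inv$ and $[w]=\delta_e$. We call a polynomial
\textbf{affine} if it has degree at most one. The affine polynomials form a
$G$-stable space with basis $1,a,x_2,\dots,x_d$.

\subsection{Proof of Theorem \ref{t:fg}}\label{ss:fg}

Let $K\subseteq L$ be the skew field generated over $\FF$ by $z_0$ and the
$z_{i,g}$. The right $K$-vector space $N=\sum_gw_gK$ is finite-dimensional and
$G$-stable. By \eqref{e:gens} it contains $fw$ for every affine $f$. Hence it
also contains
\[
fw_g=g\cdot\big((g\inv\cdot f)\,w\big)\qquad(g\in G).
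\]
So the subalgebra $S=\{r\in M\colon rN\subseteq N\}$ contains
$x_1,\dots,x_d$. If $r\in S$ is nonzero, then left multiplication by $r$ is an
injective $K$-linear map $N\to N$. Thus $rN=N$ and $r\inv\in S$. Therefore
$S=M$, and since $1=aw\in N$ we get $N=M$.

This means that all coordinates of all elements of $M$ lie in $K$. For
$\ell\in L$ we have $[w\ell]=\delta_e\ell$, so $\ell\in K$. Hence $L=K$. \qed

\section{Freeness of the invariant skew field}\label{s:free}

Let $u$ be a tuple of $n(d-1)+1$ noncommuting variables, named $u_0$ and
$u_{i,g}$ for $2\le i\le d$ and $g\in G$. Put $E=\frat{u}$. Theorem
\ref{t:free} follows from the next, more precise, statement.

\begin{theorem}\label{t:explicit}
There is an isomorphism $\varphi\colon L\to E$ with $\varphi(z_0)=u_0$ and
$\varphi(z_{i,g})=u_{i,g}$ for all $i$ and $g$.
\end{theorem}

To prove it, we write down the matrices of left multiplication in the basis
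$(w_g)_g$ and replace each $z$ by the corresponding $u$. In imitation of
\eqref{e:gens}, define an $\FF$-linear map $c$ from affine polynomials to
$\fpol{u}^n$ by
\[
c(1)=\delta_e,\qquad c(a)=\one u_0,\qquad
c(x_i)=(u_{i,g})_{g\in G}\quad(2\le i\le d).
\]

\begin{lemma}\label{l:lift}
There is a homomorphism $\rho\colon M\to E^{n\times n}$ such that
\begin{enumerate}
\item[(a)] $\rho(f)\delta_e=c(f)$ for every affine $f$;
\item[(b)] $\rho(g\cdot r)=P_g\rho(r)P_g\inv$ for all $g\in G$ and $r\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For affine $f$ define the matrix $\rho(f)$ by its columns,
\[
\rho(f)\delta_h=P_h\,c(h\inv\cdot f)\qquad(h\in G).
\]
Then (a) holds. Also (b) holds for affine $r=f$, because
\[
\rho(g\cdot f)P_g\delta_h=P_{gh}\,c(h\inv\cdot f)=P_g\rho(f)\delta_h .
\]
Since $\rho$ is linear and $\rho(1)=I$, it extends to a homomorphism
$\fpol{x}\to\fpol{u}^{n\times n}$.

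Let $\lambda\colon M\to L^{n\times n}$ be the homomorphism given by left
multiplication, that is, $\lambda(r)[s]=[rs]$ for $r,s\in M$. Let
$\sigma\colon\fpol{u}\to L$ be the substitution $u_0\mapsto z_0$,
$u_{i,g}\mapsto z_{i,g}$. For affine $f$ we have $\sigma(c(f))=[fw]$ by
\eqref{e:gens}, and so by \eqref{e:perm}
\[
\sigma(\rho(f))\delta_h=P_h\big[(h\inv\cdot f)\,w\big]=[fw_h]
=\lambda(f)\delta_h .
\]
Hence $\sigma\circ\rho=\lambda$ on $\fpol{x}$.

Now let $A$ be a square matrix over $\fpol{x}$ that is invertible over $M$.
Then $\sigma(\rho(A))=\lambda(A)$ is invertible over $L$, so $\rho(A)$ is
invertible over $E$ by (U1). By (U2), $\rho$ extends to a homomorphism
$M\to E^{n\times n}$. As functions of $r$, the two sides of (b) are
homomorphisms that agree on $x_1,\dots,x_d$. They therefore agree on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
Put $\eta=\one u_0$. The columns in $E^n$ fixed by every $P_g$ are exactly
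those in $\eta E$. If $\ell\in L$, then $\rho(\ell)$ commutes with every $P_g$
by (b). So there is a unique $\varphi(\ell)\in E$ with
\[
\rho(\ell)\eta=\eta\,\varphi(\ell).
\]
The map $\varphi\colon L\to E$ is unital and $\FF$-linear. It is
multiplicative because
$\rho(\ell\ell')\eta=\rho(\ell)\eta\,\varphi(\ell')
=\eta\,\varphi(\ell)\varphi(\ell')$.
As $L$ is a skew field, $\varphi$ is injective.

By (a) we have $\rho(a)\delta_e=\eta$. Since $w=a\inv$, this says that
$\rho(w)\eta=\delta_e$. Then (b) gives
$\rho(w_g)\eta=P_g\rho(w)P_g\inv\eta=\delta_g$. So for every
$r=\sum_gw_g\ell_g\in M$, with $\ell_g\in L$,
\begin{equation}\label{e:key}
\rho(r)\eta=\sum_g\rho(w_g)\eta\,\varphi(\ell_g)
=\sum_g\delta_g\,\varphi(\ell_g)=\varphi([r]).
\end{equation}
Taking $r=fw$ with $f$ affine, we obtain
\[
\varphi([fw])=\rho(f)\rho(w)\eta=\rho(f)\delta_e=c(f).
\]
For $f=a$ this reads $\varphi(z_0)=u_0$, and for $f=x_i$ with $i\ge 2$ it
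reads $\varphi(z_{i,g})=u_{i,g}$. Thus $\varphi(L)$ is a skew subfield of $E$
containing $\FF$ and all the variables, so $\varphi$ is surjective.
\end{proof}

The proof also shows how to write a given invariant $\ell$ in terms of the
generators. All rows of $\rho(\ell)$ have the same sum $s$, and
$\varphi(\ell)=u_0\inv s\,u_0$.

\begin{example}
Let $S_2$ act on $\frat{x,y}$ by exchanging the variables. Put $p=(1-x)\inv$
and $q=(1-y)\inv$. The free generators are $z_0=(p+q)\inv$ and the two
invariants $z_1,z_2$ determined by $yp=pz_1+qz_2$. Exchanging the variables
gives $xq=qz_1+pz_2$, so
\[
z_1+z_2=(p+q)\inv(yp+xq),\qquad z_1-z_2=(p-q)\inv(yp-xq).
\]
The matrices of Lemma \ref{l:lift} are
\[
\rho(x)=\begin{pmatrix}1-u_0&u_2\\-u_0&u_1\end{pmatrix},\qquad
\rho(y)=\begin{pmatrix}u_1&-u_0\\u_2&1-u_0\end{pmatrix}.
\]
Summing a row of $\rho(x+y)$ yields
$x+y=z_0\inv(1-2z_0+z_1+z_2)\,z_0$.
\end{example}

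\begin{example}
Let $G\subset\SL_2(\C)$ be finite. Only the identity of $G$ has eigenvalue
$1$, so \eqref{e:stab} holds in any coordinates $x,y$. The invariants are
freely generated by $z_0$ and the $|G|$ coordinates of $y(1-x)\inv$. For the
binary tetrahedral group $\SL_2(\FF_3)$, the case left undecided in
\cite[Example 5.5]{KPPV20}, this gives $25$ explicit free generators.
\end{example}

\begin{example}
Let $\FF$ have characteristic $p>0$, and let $G$ be the group of order $p$
generated by the substitution $x\mapsto x+y$, $y\mapsto y$. This
representation is not completely reducible. The basis of Lemma \ref{l:basis}
consists of the elements $(1-x-ky)\inv$ for $0\le k<p$, and $\frat{x,y}^G$ is
free on $p+1$ generators.
\end{example}

\end{document}
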